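\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kqc}{\kappa_{\mathrm{qc}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Strong local minimisers on rough domains]{Quasiconvexity on tangents and
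the strong local minimality of Lipschitz extremals on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-degenerate strong local minimisers of a vectorial variational integral
are characterised among all Lipschitz maps, on a class of domains containing
every Lipschitz domain and every uniform domain. The conditions are the
Euler--Lagrange equations, positivity of the second variation, compactness of
blow-ups, and strong quasiconvexity on all blow-up limits with moving centres.
No coercivity is assumed, all growth exponents $p>1$ are allowed, and the optimal
stability constant is identified. This extends the sufficiency theorem of Campos
Cordero \& Koumatos for $C^1$ extremals on domains locally diffeomorphic to
cones. An example shows that blow-ups with fixed centres do not suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

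\section{Introduction}

The Weierstrass problem asks when a solution of the Euler--Lagrange equations
minimises an integral functional among all uniformly close competitors. For
vector-valued maps of several variables the relevant conditions are not
pointwise. Meyers \cite{Mey} showed that quasiconvexity in the interior is
necessary, and Ball and Marsden \cite{BM} found a further condition at the free
boundary. Ball \cite{Ball} conjectured that strict forms of these, together with
a positive second variation, suffice for smooth extremals. Zhang \cite{Zh} had
proved minimality on small subdomains, and Grabovsky and Mengesha \cite{GM}
proved the conjecture for $C^1$ extremals on $C^1$ domains.

The same conditions do not suffice for Lipschitz extremals, as Kristensen and
Taheri \cite{KT} showed. Campos Cordero \cite{CC} gave a new proof of the
sufficiency theorem. For the Dirichlet problem on a smooth domain she also
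treated Lipschitz extremals with gradient in VMO, by proving that they are $C^1$.
She raised the questions of how far the regularity of the extremal can be
relaxed, and whether coercivity can be dropped when the growth exponent is $p>2$.
Koumatos and Vikelis \cite{KV} obtained a quantitative form of the theorem and an
$\mathcal A$-quasiconvex version, for coercive integrands with $p\ge2$.

The closest work to ours is that of Campos Cordero and Koumatos \cite{CCK}. They
allow domains that are locally diffeomorphic to cones, such as polyhedra, and
assume a $C^1$ extremal, $p\ge2$ and coercivity. Their proof straightens the
boundary and freezes the coefficients. It therefore needs a single model problem
that is accurate at all small scales near a given point. A general Lipschitz
boundary has no such model, and neither does a discontinuous gradient.

Our aim is to remove these restrictions. We replace the model at a point by the
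family of all \emph{tangents}: the limits of the domain, the Dirichlet boundary
and the extremal under blow-ups whose centres may move. Let $\kappa$, $\kappa_2$
and $\kqc$ be the optimal constants in strong local minimality, in the positivity
of the second variation, and in strong quasiconvexity on tangents. Our main
result, Theorem \ref{thm:suff}, states that
\[
\kappa=\min\{\kappa_2,\kqc\}
\]
for every Lipschitz extremal whose blow-ups are compact. This compactness is
itself necessary for $\kappa>0$, so we obtain a characterisation of $\kappa>0$
among all Lipschitz maps. It holds on every Lipschitz domain and on some fractal
ones, for all $1<p<\infty$, and without coercivity. The integrand may jump in
$x$, as it does for a composite material. If it does not depend on $u$, we obtain
minimality in an $L^1$-neighbourhood.

Moving centres cannot be avoided. In Example \ref{ex:wave} the boundary has a
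tangent line at every point and all the classical conditions hold, yet minimality
fails. Example \ref{ex:junction} shows that the cone condition of \cite{CCK} has
to be imposed on the closure of the free boundary. Read in this way, their
theorem is contained in Corollary \ref{cor:cone}. We do not decide the degenerate
case $\kappa=0$, and we keep a polynomial upper bound on the integrand. In
particular, energies that blow up as $\det\nabla u\to0$ are not covered.

Splitting a variation into a part governed by the second variation and a part
governed by quasiconvexity is the strategy of \cite{GM}, also followed in
\cite{CC,CCK}. We use the Lipschitz truncation of Acerbi and Fusco \cite{AF}, the
pointwise inequalities of Haj\l asz \cite{H1,H2}, a choice of good truncation
levels in the spirit of \cite{DMS}, and the standard device of shifting a dyadic
grid. Testing on all limit problems has a linear analogue in the method of limit
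operators \cite{RRS}. The new step is a decomposition, first in amplitude and
then in space, of an arbitrary variation into pieces each of which can be
compared with one tangent.

Section \ref{sec:prel} contains the hypotheses and the definition of tangents.
Necessity is proved in Section \ref{sec:nec} and sufficiency in Section
\ref{sec:suff}. Section \ref{sec:cones} recovers the classical conditions in
special cases and gives the two examples. Two technical lemmas are proved in
Section \ref{sec:app}.

\section{Preliminaries \& Definitions}\label{sec:prel}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain. Let
$\Gamma_D\subset\partial\Omega$ be closed, possibly empty, and put
$\Gamma_N=\partial\Omega\setminus\Gamma_D$. We write
$\Omega(x,r)=\Omega\cap B(x,r)$, and $(f)_{x,r}$ is the mean of $f$ over this set.
The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are taken over $\Omega$. We assume
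that there are constants $c_\Omega>0$ and $\Lambda\ge1$ with the following
properties.

\begin{itemize}
\item[\textbf{[D1]}] For $x\in\overline\Omega$ and $0<r\le\diam\Omega$, the set
$\Omega(x,r)$ contains a ball of radius $c_\Omega r$.
\item[\textbf{[D2]}] For $x\in\overline\Omega$, $r>0$ and Lipschitz $\phi$,
\[
c_\Omega\int_{\Omega(x,r)}|\phi-(\phi)_{x,r}|\le r\int_{\Omega(x,\Lambda r)}|\nabla\phi|.
\]
\item[\textbf{[D3]}] For $x\in\Gamma_D$ and $0<r\le\diam\Omega$, the Hausdorff
content satisfies
$\mathcal H^{d-1}_\infty(\Gamma_D\cap B(x,r))\ge c_\Omega r^{d-1}$.
\end{itemize}

Conditions [D1] and [D2] hold in every bounded uniform domain \cite{BS}, for
instance in Lipschitz domains and in the von Koch snowflake. In a Lipschitz
domain, [D3] holds for $\partial\Omega$ and for the closure of any relatively
open part of $\partial\Omega$ with Lipschitz boundary, which is the setting of
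\cite{CCK}.

The space of variations $\Var$ consists of the Lipschitz maps
$\phi\colon\R^d\to\R^N$ that vanish on $\Gamma_D$. Fix $1<p<\infty$ and set
\[
\Phi(z)=|z|^2(1+|z|^2)^{(p-2)/2},\qquad p_-=\min\{p,2\},\quad p_+=\max\{p,2\}.
\]
For $t>0$, $\Phi(t)/t^{p_-}$ is non-decreasing and $\Phi(t)/t^{p_+}$ is
non-increasing. If $p\ge2$, then $\Phi(z)$ is comparable to the function
$|z|^2+|z|^p$ used in \cite{CCK}.

\begin{definition}
A \emph{blow-up sequence} consists of points $x_k\in\overline\Omega$ and radii
$r_k\downarrow0$. We write $\Omega_k=(\Omega-x_k)/r_k$ and
$\Gamma_k=(\Gamma_D-x_k)/r_k$. A bounded measurable map $f$ on $\Omega$, extended
by zero, has \emph{compact blow-ups} if, for every blow-up sequence, a subsequence
of $f(x_k+r_k\,\cdot)$ converges almost everywhere in $\R^d$.
\end{definition}

\begin{lemma}\label{lem:geom}
Along a subsequence of any blow-up sequence, the functions
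\[
s_k=\dist(\cdot,\R^d\setminus\Omega_k)-\dist(\cdot,\Omega_k)
\quad\text{and}\quad \dist(\cdot,\Gamma_k)
\]
converge locally uniformly to limits $s$ and $\dist(\cdot,\Gamma_\infty)$, either
of which may be identically $+\infty$. Put $\Omega_\infty=\{s>0\}$. Then compact
subsets of $\Omega_\infty$ lie in $\Omega_k$ for large $k$,
$\one_{\Omega_k}\to\one_{\Omega_\infty}$ almost everywhere, and $\Gamma_\infty$ is
a closed set of measure zero.
\end{lemma}

\begin{proof}
The functions are $1$-Lipschitz and non-negative at the origin, so the
Arzel\`a--Ascoli theorem gives the subsequence. Clearly
$\Gamma_\infty\subset\{s=0\}$, and it only remains to prove $|\{s=0\}|=0$. If
$s(y)=0$, then $\dist(y,\partial\Omega_k)\to0$. By [D1], for every $t>0$ and all
large $k$ the set $\Omega_k\cap B(y,2t)$ contains a ball of radius $c_\Omega t$.
Hence $s>0$ on a ball of that radius in $B(y,2t)$. So $\{s=0\}$ has no density
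points.
\end{proof}

By the lemma, uniformly continuous maps have compact blow-ups. So do maps that
are uniformly continuous on each piece of a finite partition of $\Omega$ into
Lipschitz domains. So do bounded VMO maps, meaning those for which the mean
oscillation over $\Omega(x,r)$ tends to $0$ with $r$, uniformly in
$x\in\overline\Omega$. In the VMO case every limit is constant on $\Omega_\infty$.

We consider the functional
\[
I(u)=\int_\Omega F(\mu(x),u(x),\nabla u(x))\,dx .
\]
Here $F=F(\xi,y,z)$ is continuous on $M\times\R^N\times\R^{N\times d}$, the set
$M\subset\R^l$ is compact, and $\mu\colon\Omega\to M$ is measurable. The usual
setting is $M=\overline\Omega$ and $\mu(x)=x$. Fix a Lipschitz map
$u_0\colon\R^d\to\R^N$. We call
\[
a(x)=(\mu(x),u_0(x),\nabla u_0(x)),\qquad x\in\Omega,
\]
its \emph{state}. Let $\Rc$ be the essential range of $a$, and let $\Rc'$ be the
projection of $\Rc$ onto the variables $(\xi,y)$. Both sets are compact. We assume
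the following.

\begin{itemize}
\item[\textbf{[H0]}] Near $\Rc$, the derivatives of $F$ in $(y,z)$ up to order two
exist and are jointly continuous.
\item[\textbf{[H1]}] $|F(\xi,y,z)|\le C(1+|z|^p)$ for $(\xi,y)\in\Rc'$. For each
$\eps>0$ there is $\delta>0$ such that
\[
|F(\xi',y'+h,z')-F(\xi,y,z)|\le\eps(1+|z|^p)
\]
whenever $(\xi,y),(\xi',y')\in\Rc'$, $|\xi-\xi'|+|y-y'|+|h|\le\delta$ and
$|z-z'|\le\delta(1+|z|)$.
\item[\textbf{[H2]}] The map $\mu$ has compact blow-ups.
\end{itemize}

Conditions [D1]--[D3] and [H0]--[H2] are in force throughout. For $\mu(x)=x$ and
$u_0\in C^1(\overline\Omega,\R^N)$, [H2] is automatic and [H1] follows from the
assumptions of \cite{CCK}. Indeed, their growth bounds on $F_y$ and $F_z$ control
the changes in $h$ and $z$, and their condition [UC] controls the change in $x$.

For $b=(\xi,y,A)\in\Rc$ define
\begin{align*}
G(b,h,z)&=F(\xi,y+h,A+z)-F(b)-F_y(b)\cdot h-F_z(b)\cdot z,\\
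E(b,z)&=G(b,0,z),\\
P(b,h,z)&=\tfrac12F_{yy}(b)h\cdot h+F_{yz}(b)h\cdot z .
\end{align*}
Thus $E$ is the Weierstrass excess function. The following estimates are proved
in Section \ref{sec:app}.

\begin{lemma}\label{lem:G}
We have $|E(b,z)|\le C\Phi(z)$. For every $\eps>0$ there are $\delta,C_\eps>0$
such that, for all $b,b'\in\Rc$ and $z,z'\in\R^{N\times d}$,
\begin{itemize}
\item[(a)] $|E(b,z+z')-E(b,z)|\le\eps\Phi(z)+C_\eps\Phi(z')$;
\item[(b)] $|E(b,z)-E(b',z)|\le\eps\Phi(z)$ if $|b-b'|\le\delta$;
\item[(c)] $|G(b,h,z)-E(b,z)-P(b,h,z)|\le\eps(|h|^2+\Phi(z))$ if $|h|\le\delta$;
\item[(d)] $|E(b,z)-\frac12F_{zz}(b)z\cdot z|\le\eps\Phi(z)$ if $|z|\le\delta$.
\end{itemize}
\end{lemma}

\begin{definition}
A \emph{tangent} is a triple $(\Omega_\infty,\Gamma_\infty,a_\infty)$ obtained
from a blow-up sequence that converges as in Lemma \ref{lem:geom} and for which
$a_k:=a(x_k+r_k\,\cdot)\to a_\infty$ almost everywhere in $\Omega_\infty$.
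\end{definition}

Blowing up at a Lebesgue point $x_0\in\Omega$ of $a$ gives the tangent
$(\R^d,\emptyset,a(x_0))$. A smooth point of the free boundary gives a half-space
if $a$ is continuous there, and the vertex of a cone gives that cone. In general
$\Omega_\infty$ need not be a cone and $a_\infty$ need not be constant.

Let $\kqc$ be the largest real number such that
\begin{equation}\label{eq:qc}
\int_{\Omega_\infty}E(a_\infty,\nabla\phi)\ge\kqc\int_{\Omega_\infty}\Phi(\nabla\phi)
\end{equation}
for all tangents and all $\phi\in C_c^\infty(\R^d\setminus\Gamma_\infty,\R^N)$.
Let $\kappa_2$ be the largest real number such that
\begin{equation}\label{eq:sv}
\int_\Omega\Big(P(a,\phi,\nabla\phi)+\tfrac12F_{zz}(a)\nabla\phi\cdot\nabla\phi\Big)
\ge\kappa_2\int_\Omega\big(|\phi|^2+|\nabla\phi|^2\big)
\end{equation}
for all $\phi\in\Var$. The left-hand side of \eqref{eq:sv} is half the second
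variation. Finally, set
\[
\Ec(\phi)=\int_\Omega\Phi(\nabla\phi),\qquad
\Nc(\phi)=\int_\Omega|\phi|^2+\Ec(\phi),
\]
\[
\kappa=\lim_{\delta\downarrow0}\ \inf\Big\{\frac{I(u_0+\phi)-I(u_0)}{\Nc(\phi)}
:\ \phi\in\Var,\ 0<\|\phi\|_\infty\le\delta\Big\}.
\]

\begin{definition}
The map $u_0$ is a \emph{strong local minimiser} if $I(u_0+\phi)\ge I(u_0)$ for all
$\phi\in\Var$ with $\|\phi\|_\infty$ small enough. It is a \emph{non-degenerate}
one if $\kappa>0$, that is, if for some $c,\delta>0$
\[
I(u_0+\phi)-I(u_0)\ge c\,\Nc(\phi)\qquad\text{for all }\phi\in\Var\text{ with }
\|\phi\|_\infty\le\delta .
\]
\end{definition}

The conditions that concern us are these:
\begin{itemize}
\item[(I)] $\int_\Omega\big(F_y(a)\cdot\phi+F_z(a)\cdot\nabla\phi\big)=0$ for all
$\phi\in\Var$;
\item[(II)] the second variation is strongly positive, that is, $\kappa_2>0$;
\item[(III)] $\nabla u_0$ has compact blow-ups;
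\item[(IV)] $F$ is strongly quasiconvex on tangents, that is, $\kqc>0$.
\end{itemize}
Under (I) we have
\begin{equation}\label{eq:IG}
I(u_0+\phi)-I(u_0)=\int_\Omega G(a,\phi,\nabla\phi).
\end{equation}
Under (III), every blow-up sequence has a subsequence that generates a tangent.

\begin{remark}\label{rem:smooth}
One may equally work with smooth variations. By [D1], $|\Gamma_D|=0$, and
$|\phi|\le C\dist(\cdot,\Gamma_D)$ for $\phi\in\Var$. Cutting off near $\Gamma_D$
and mollifying, we approximate $\phi$ uniformly on $\Omega$ by maps in
$C_c^\infty(\R^d\setminus\Gamma_D,\R^N)$ whose gradients converge boundedly almost
everywhere.
\end{remark}

\section{Necessary conditions}\label{sec:nec}

Parts (1) and (2) below follow the blow-up argument of \cite{Mey,BM}. Part (3) is
related to the strong convergence of blow-ups in the regularity theory of
\cite{KT}.

\begin{theorem}\label{thm:nec}
\begin{itemize}
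\item[(1)] If \textup{(I)} holds, then $\kappa\le\min\{\kappa_2,\kqc\}$.
\item[(2)] A strong local minimiser satisfies \textup{(I)}, $\kappa_2\ge0$ and
$\kqc\ge0$.
\item[(3)] A non-degenerate strong local minimiser satisfies
\textup{(I)--(IV)}.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Testing with $t\phi$, letting $t\to0$ and using \eqref{eq:IG} and Lemma
\ref{lem:G}(c),(d), we get $\kappa\le\kappa_2$. Next take a tangent and
$\phi\in C_c^\infty(\R^d\setminus\Gamma_\infty,\R^N)$. For large $k$ the map
$\phi_k(x)=r_k\phi((x-x_k)/r_k)$ belongs to $\Var$, and $\|\phi_k\|_\infty\to0$.
By Lemma \ref{lem:G}(b),(c) and dominated convergence,
\[
r_k^{-d}\int_\Omega G(a,\phi_k,\nabla\phi_k)\to\int_{\Omega_\infty}E(a_\infty,\nabla\phi),
\qquad r_k^{-d}\Nc(\phi_k)\to\int_{\Omega_\infty}\Phi(\nabla\phi).
\]
Hence $\kappa\le\kqc$.

(2) Differentiating $I(u_0+t\phi)$ at $t=0$ gives (I). Since $\kappa\ge0$, the rest
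follows from (1).

(3) Only (III) remains to be proved. Given a blow-up sequence, pass to a
subsequence that converges as in Lemma \ref{lem:geom} and along which
$x_k\to x_*$, $\mu(x_k+r_k\,\cdot)\to\mu_\infty$ almost everywhere in
$\Omega_\infty$, and the uniformly Lipschitz maps
\[
u_k(y)=r_k^{-1}\big(u_0(x_k+r_ky)-u_0(x_k)\big)
\]
converge locally uniformly. Fix a ball $B$ and
$\eta\in C_c^\infty(B\cap\Omega_\infty)$ with $0\le\eta\le1$. Put
\[
W=\{\eta=1\},\qquad J_k=\int_WF(\mu_\infty,u_0(x_*),\nabla u_k),\qquad
\phi_{jk}=\eta\,(u_j-u_k).
\]
For large $j,k$, the map $r_k\phi_{jk}((x-x_k)/r_k)$ is supported in $\Omega$ and
is uniformly small. Its gradient is bounded by a constant independent of $\eta$.
We insert it in the non-degeneracy inequality and divide by $r_k^d$. On $W$ we have
$\nabla u_k+\nabla\phi_{jk}=\nabla u_j$, and $F$ is uniformly continuous on compact
sets. Therefore, as $j,k\to\infty$,
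\[
c\int_W\Phi(\nabla u_j-\nabla u_k)\le J_j-J_k+C\,|(B\cap\Omega_\infty)\setminus W|+o(1),
\]
with $c,C>0$ independent of $\eta$. Adding the same inequality with $j$ and $k$
exchanged cancels $J_j-J_k$. Since $|(B\cap\Omega_\infty)\setminus W|$ can be made
arbitrarily small, $(\nabla u_k)$ is Cauchy in measure on $B\cap\Omega_\infty$. A
diagonal subsequence converges almost everywhere in $\Omega_\infty$. By Lemma
\ref{lem:geom}, this is (III).
\end{proof}

\section{Sufficient conditions}\label{sec:suff}

We now state the main result.

\begin{theorem}[Sufficiency Theorem]\label{thm:suff}
Assume \textup{[D1]--[D3]} and \textup{[H0]--[H2]}. If the Lipschitz map $u_0$
satisfies \textup{(I)} and \textup{(III)}, then
\begin{equation}\label{eq:main}
\kappa=\min\{\kappa_2,\kqc\}.
\end{equation}
Consequently, $u_0$ is a non-degenerate strong local minimiser if and only if
\textup{(I)--(IV)} hold.

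Suppose moreover that $F$ does not depend on $y$, that \textup{(I)},
\textup{(III)} and \textup{(IV)} hold, and that
$\int_\Omega F_{zz}(a)\nabla\phi\cdot\nabla\phi\ge c_0\int_\Omega|\nabla\phi|^2$ on
$\Var$ for some $c_0>0$. Then there are $c,\delta>0$ such that
\begin{equation}\label{eq:L1}
I(u_0+\phi)-I(u_0)\ge c\,\Ec(\phi)\qquad\text{for all }\phi\in\Var\text{ with }
\|\phi\|_1\le\delta .
\end{equation}
\end{theorem}

Throughout this section we assume (III), fix a real number $\theta\le\kqc$, and
write
\[
H(b,z)=E(b,z)-\theta\Phi(z).
\]
Then $|H|\le C\Phi$, and $H$ satisfies (a) and (b) of Lemma \ref{lem:G}, because
both $E$ and $\Phi$ do. By \eqref{eq:qc},
\begin{equation}\label{eq:Hpos}
\int_{\Omega_\infty}H(a_\infty,\nabla\phi)\ge0
\end{equation}
for all tangents and all $\phi\in C_c^\infty(\R^d\setminus\Gamma_\infty,\R^N)$.
Constants may depend on $\theta$ and on the data, but not on the variation.

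We transfer \eqref{eq:Hpos} to $\Omega$ in three stages. The first concerns a map
supported in one small cube, and allows an error proportional to the volume of the
cube.

\begin{lemma}\label{lem:cube}
For every $\eps>0$ there is $r_0>0$ with the following property. If $Q$ is a cube
with $\diam Q\le r_0$, $L>0$, and $\psi\in\Var$ is $L$-Lipschitz and vanishes
outside $Q$, then
\[
\int_\Omega H(a,\nabla\psi)\ge-\eps\,\Phi(L)\,|Q|.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $Q_k,L_k,\psi_k$ with $r_k=\diam Q_k\to0$. Each
$Q_k$ meets $\Omega$, and we choose $x_k\in Q_k\cap\Omega$. By (III) we may assume
that $(x_k,r_k)$ generates a tangent. The maps
$w_k(y)=r_k^{-1}\psi_k(x_k+r_ky)$ are $L_k$-Lipschitz, are supported in the closed
unit ball $B$, and vanish on $\Gamma_k$. For some $\gamma>0$ independent of $k$,
\[
\int_{\Omega_k}H(a_k,\nabla w_k)\le-3\gamma\,\Phi(L_k).
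\]
By Lemmas \ref{lem:geom} and \ref{lem:G}(b), the functions
\[
y\mapsto\sup_{z\ne0}\frac{|\one_{\Omega_k}(y)H(a_k(y),z)-\one_{\Omega_\infty}(y)H(a_\infty(y),z)|}{\Phi(z)}
\]
converge to $0$ boundedly almost everywhere. Since
$\Phi(\nabla w_k)\le C\Phi(L_k)\one_B$, it follows that
\[
\int_{\Omega_\infty}H(a_\infty,\nabla w_k)\le-2\gamma\,\Phi(L_k)\qquad\text{for large }k .
\]

It remains to make $w_k$ vanish near $\Gamma_\infty$, if this set is non-empty. Let
$T_t=\{\dist(\cdot,\Gamma_\infty)\le t\}$. Take a cut-off $\eta_t$ with values in
$[0,1]$, equal to $0$ on $T_t$ and to $1$ outside $T_{2t}$, with
$|\nabla\eta_t|\le1/t$. For fixed $t$ and large $k$,
\[
|w_k|\le L_k\dist(\cdot,\Gamma_k)\le3tL_k\quad\text{on }B\cap T_{2t}.
\]
Hence $|\nabla(\eta_tw_k)|\le CL_k$, and replacing $w_k$ by $\eta_tw_k$ changes the
last integral by at most $C\Phi(L_k)|B\cap T_{2t}|$. As $\Gamma_\infty$ is closed
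and null, this is less than $\gamma\Phi(L_k)$ for small $t$. A mollification of
$\eta_tw_k$ now contradicts \eqref{eq:Hpos}.
\end{proof}

The second stage is the key estimate. It replaces the volume of the cube by the
measure of the set where the map is non-zero, however irregular that set may be.

\begin{proposition}\label{prop:lip}
For every $\eps>0$ there is $\delta>0$ such that, if $L>0$ and $\psi\in\Var$ is
$L$-Lipschitz with $\|\psi\|_\infty\le\delta L$, then
\[
\int_\Omega H(a,\nabla\psi)\ge-\eps\,\Phi(L)\,|\Omega\cap\{\psi\ne0\}|.
\]
\end{proposition}

\begin{proof}
Let $\sigma\in(0,\frac14)$, to be chosen at the end. Let $r_0$ be given by Lemma
\ref{lem:cube} with $\sigma^{d+1}$ in place of $\eps$, and take
$\delta=\min\{\sigma r_0,\diam\Omega\}$. We may assume that
$U=\Omega\cap\{\psi\ne0\}$ is non-empty.

\smallskip
\noindent\textbf{Step 1.} We choose a length scale at each point. For $y\in U$ put
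$t(y)=|\psi(y)|/L\le\delta$, and define
\[
\rho(x)=\sup_{y\in U}\big(t(y)/\sigma-|x-y|\big)_+,\qquad x\in\R^d .
\]
Then $\rho$ is $1$-Lipschitz, $\rho\le r_0$, and
\begin{equation}\label{eq:rho}
|\psi|\le\sigma L\rho\quad\text{on }\Omega .
\end{equation}
The open set $V=\{\rho>0\}$ is the union of the balls $B(y,t(y)/\sigma)$, $y\in U$,
and it contains $U$. Choose disjoint balls from this family, with centres $y_i$,
whose fivefold dilates cover $V$. Since $\psi$ is $L$-Lipschitz, the disjoint sets
$\Omega(y_i,t(y_i))$ lie in $U$. By [D1],
\begin{equation}\label{eq:V}
|V|\le C\sigma^{-d}\sum_it(y_i)^d\le C\sigma^{-d}|U|.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We partition $V$ into cubes whose faces mostly avoid $U$.
Translate the grid of half-open dyadic cubes by $\tau\in\R^d$. Let $\mathcal W_\tau$
be the family of maximal cubes of this grid with $\diam Q\le\inf_Q\rho$. These
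cubes partition $V$. Since the parent of $Q$ fails the condition and $\rho$ is
$1$-Lipschitz,
\begin{equation}\label{eq:whit}
\diam Q\le\rho(x)<4\diam Q\qquad\text{for }x\in Q\in\mathcal W_\tau .
\end{equation}
Write $\ell(Q)$ for the side length, and let
\[
Z_\tau=\bigcup_{Q\in\mathcal W_\tau}\{x\in U\cap Q:\ \dist(x,\partial Q)<\sigma\ell(Q)\}.
\]
For fixed $x\in U$, \eqref{eq:whit} leaves two possible values for the side length
of the cube containing $x$, and these do not depend on $\tau$. Choose $\tau$
uniformly in $[0,\ell_0)^d$, where $\ell_0\ge r_0$ is a power of $2$. For each of the
two values $\ell$, the point $x$ lies within $\sigma\ell$ of the faces of the grid
of side $\ell$ with probability at most $2d\sigma$. By Fubini's theorem we can
therefore fix $\tau$ such that
\begin{equation}\label{eq:Z}
|Z_\tau|\le4d\sigma|U|.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} For $Q\in\mathcal W_\tau$, let $\pi_Q$ be the nearest-point
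projection of $\R^N$ onto the closed ball of radius $4\sigma L\diam Q$ about $0$. Set
\[
\psi_Q=\min\Big\{1,\frac{\dist(\cdot,\R^d\setminus Q)}{\sigma\ell(Q)}\Big\}\,\pi_Q\circ\psi .
\]
This map belongs to $\Var$, vanishes outside $Q$, and is
$(1+4\sqrt d)L$-Lipschitz. By \eqref{eq:rho} and \eqref{eq:whit},
$\pi_Q\circ\psi=\psi$ on $\Omega\cap Q$. Hence $\psi_Q=\psi$ on
$(\Omega\cap Q)\setminus Z_\tau$, and their gradients agree almost everywhere on that
set. Also $\nabla\psi=0$ almost everywhere in $\Omega\setminus V$. Lemma
\ref{lem:cube}, \eqref{eq:V} and \eqref{eq:Z} give
\begin{align*}
\int_\Omega H(a,\nabla\psi)
&\ge\sum_{Q\in\mathcal W_\tau}\int_\Omega H(a,\nabla\psi_Q)-C\Phi(L)|Z_\tau|\\
&\ge-C\Phi(L)\big(\sigma^{d+1}|V|+|Z_\tau|\big)\ge-C\sigma\,\Phi(L)|U|.
\end{align*}
The constant $C$ does not depend on $\sigma$, so we may choose $C\sigma\le\eps$.
\end{proof}

To pass to variations with arbitrary gradients we use the following truncation
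lemma. Its proof is in Section \ref{sec:app}.

\begin{lemma}\label{lem:trunc}
Let $\phi\in\Var$ with $\|\phi\|_1\le1$. There are measurable sets
$U_\lambda\subset\Omega$, decreasing in $\lambda>0$ and empty for large $\lambda$, and
maps $\phi^\lambda\in\Var$, such that
\begin{itemize}
\item[(a)] $\phi^\lambda$ is $C\lambda$-Lipschitz and $\phi^\lambda=\phi$ on
$\Omega\setminus U_\lambda$;
\item[(b)] $\|\phi^\lambda\|_\infty\le\min\big\{\|\phi\|_\infty,\
C(1+\lambda)\|\phi\|_1^{1/(d+1)}\big\}$;
\item[(c)] $\displaystyle\int_0^\infty\Phi(\lambda)|U_\lambda|\,\frac{d\lambda}{\lambda}\le C\,\Ec(\phi)$.
\end{itemize}
\end{lemma}

The third stage takes the place of the G\aa rding inequality of \cite{CCK}. It bounds
the excess of a variation from below by a quadratic form evaluated at its truncation.

\begin{proposition}\label{prop:garding}
For every $\eps>0$ there are $\delta,C_\eps>0$ with the following property. For each
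$\phi\in\Var$ with $\|\phi\|_1\le\delta$, there are $v\in\Var$ and a measurable set
$U\subset\Omega$ such that
\[
v=\phi\text{ on }\Omega\setminus U,\qquad|U|\le C_\eps\Ec(\phi),\qquad
\|v\|_\infty\le\|\phi\|_\infty,\qquad\|\nabla v\|_\infty\le1,
\]
and
\begin{equation}\label{eq:garding}
\int_\Omega H(a,\nabla\phi)\ge
\int_\Omega\Big(\tfrac12F_{zz}(a)\nabla v\cdot\nabla v-\theta|\nabla v|^2\Big)-\eps\,\Ec(\phi).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:garding} with $C\eps$ in place of $\eps$. We choose
first $K\ge3$, then $\lambda_*>0$, and then $\delta\le1$, all independently of $\phi$.

\smallskip
\noindent\textbf{Step 1.} We select the truncation levels. Put
$m(\lambda)=\Phi(\lambda)|U_\lambda|$. By Lemma \ref{lem:trunc}(c),
\[
\int_{\lambda_*}^{K\lambda_*}\sum_{j\ge1}m(K^{j-1}\lambda)\,\frac{d\lambda}{\lambda}
=\int_{\lambda_*}^\infty m(\lambda)\,\frac{d\lambda}{\lambda}\le C\,\Ec(\phi).
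\]
So there is $\lambda_1\in[\lambda_*,K\lambda_*]$ for which the levels
$\lambda_j=K^{j-1}\lambda_1$ satisfy
\begin{equation}\label{eq:levels}
\sum_{j\ge1}m(\lambda_j)\le\frac{C}{\log K}\,\Ec(\phi).
\end{equation}
For $j\ge1$ write $\phi_j=\phi^{\lambda_j}$ and $U_j=U_{\lambda_j}$. Set $\phi_0=0$,
$U_0=\Omega$, and
\[
\psi_j=\phi_{j+1}-\phi_j\qquad(j\ge0).
\]
Only finitely many $\psi_j$ are non-zero on $\Omega$. We take $v=\psi_0=\phi_1$ and
$U=U_1$. Then $v=\phi$ on $\Omega\setminus U$, $\|v\|_\infty\le\|\phi\|_\infty$, and
$|U|\le C\Ec(\phi)/\Phi(\lambda_*)$.

\smallskip
\noindent\textbf{Step 2.} We claim that the energy is almost additive:
\begin{equation}\label{eq:add}
\Big|\int_\Omega H(a,\nabla\phi)-\sum_{j\ge0}\int_\Omega H(a,\nabla\psi_j)\Big|
\le\eps\,\Ec(\phi)+C_\eps'\sum_{j\ge1}m(\lambda_j),
\end{equation}
where $C_\eps'$ does not depend on $K$ or $\lambda_*$. Indeed, almost everywhere,
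\[
\nabla\psi_j=0\ \text{ on }\Omega\setminus U_j,\qquad
\nabla\psi_j=\nabla\phi-\nabla\phi_j\ \text{ on }U_j\setminus U_{j+1},\qquad
|\nabla\psi_j|\le C\lambda_{j+1}\ \text{ on }U_{j+1}.
\]
Since $|\nabla\phi_j|\le C\lambda_j$ for $j\ge1$, Lemma \ref{lem:G}(a) gives
\[
\Big|\int_\Omega H(a,\nabla\psi_j)-\int_{U_j\setminus U_{j+1}}H(a,\nabla\phi)\Big|
\le\eps\int_{U_j\setminus U_{j+1}}\Phi(\nabla\phi)+C_\eps' m(\lambda_j)+Cm(\lambda_{j+1}).
\]
For $j=0$ the same holds without the first two terms on the right. The sets
$U_j\setminus U_{j+1}$ partition $\Omega$, so summing proves \eqref{eq:add}. We now fix
$K$ so large that, by \eqref{eq:levels},
\begin{equation}\label{eq:K}
(1+C_\eps')\sum_{j\ge1}m(\lambda_j)\le\eps\,\Ec(\phi).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We treat the lowest piece. We have
$|\nabla v|\le CK\lambda_*$, and $\Phi(z)/|z|^2\to1$ as $z\to0$. By Lemma
\ref{lem:G}(d), we can fix $\lambda_*$ so small that $|\nabla v|\le1$ and
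\[
\int_\Omega H(a,\nabla v)\ge
\int_\Omega\Big(\tfrac12F_{zz}(a)\nabla v\cdot\nabla v-\theta|\nabla v|^2\Big)-\eps\,\Ec(v).
\]
Moreover, $\Ec(v)\le\Ec(\phi)+Cm(\lambda_1)\le C\Ec(\phi)$.

\smallskip
\noindent\textbf{Step 4.} We treat the remaining pieces. For $j\ge1$, the map $\psi_j$
is $L_j$-Lipschitz with $L_j=CK\lambda_j$, and it vanishes on $\Omega\setminus U_j$. By
Lemma \ref{lem:trunc}(b),
\[
\|\psi_j\|_\infty\le C(1+\lambda_*^{-1})\,\delta^{1/(d+1)}L_j .
\]
Fix $\delta$ so small that Proposition \ref{prop:lip}, with $K^{-p_+}$ in place of
$\eps$, applies to all these maps. Then
\[
\int_\Omega H(a,\nabla\psi_j)\ge-K^{-p_+}\Phi(L_j)|U_j|\ge-Cm(\lambda_j).
\]
By \eqref{eq:K}, the sum over $j\ge1$ is at least $-C\eps\Ec(\phi)$. Together with
\eqref{eq:add}, \eqref{eq:K} and Step 3, this proves the proposition.
\end{proof}

\subsection{Proof of the Sufficiency Theorem}
Take $\theta=\min\{\kappa_2,\kqc\}$. By Theorem \ref{thm:nec}(1), we need only show that
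$\kappa\ge\theta$. Fix $\eps>0$, and let $\phi\in\Var$ have $\|\phi\|_\infty\le1$ small
enough, in terms of $\eps$, for the estimates below. By \eqref{eq:IG} and Lemma
\ref{lem:G}(c),
\[
I(u_0+\phi)-I(u_0)-\theta\Nc(\phi)\ge\int_\Omega H(a,\nabla\phi)
+\int_\Omega\big(P(a,\phi,\nabla\phi)-\theta|\phi|^2\big)-\eps\Nc(\phi).
\]
Let $v$ and $U$ be given by Proposition \ref{prop:garding}. Replacing $\phi$ by $v$ in
the second integral changes the integrand only on $U$, up to a null set. There the
change is at most
\[
C\|\phi\|_\infty(1+|\nabla\phi|)\le C\|\phi\|_\infty\big(1+\Phi(\nabla\phi)\big).
\]
The total error is thus at most
$C(1+C_\eps)\|\phi\|_\infty\Ec(\phi)\le\eps\Nc(\phi)$. Applying \eqref{eq:garding} to
the first integral, we obtain
\begin{align*}
&I(u_0+\phi)-I(u_0)-\theta\Nc(\phi)\\
&\qquad\ge\int_\Omega\Big(P(a,v,\nabla v)+\tfrac12F_{zz}(a)\nabla v\cdot\nabla v
-\theta\big(|v|^2+|\nabla v|^2\big)\Big)-3\eps\Nc(\phi).
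\end{align*}
The last integral is non-negative by \eqref{eq:sv}, since $v\in\Var$ and
$\theta\le\kappa_2$. Hence $\kappa\ge\theta-3\eps$, and \eqref{eq:main} follows. The
characterisation follows from \eqref{eq:main} and Theorem \ref{thm:nec}(3).

For the last assertion, take $\theta=\min\{c_0/2,\kqc\}>0$ and $\eps=\theta/2$ in
Proposition \ref{prop:garding}. The integral on the right of \eqref{eq:garding} is then
non-negative. Since $F$ does not depend on $y$, we have $G=E$, and for
$\|\phi\|_1\le\delta$,
\[
I(u_0+\phi)-I(u_0)=\int_\Omega H(a,\nabla\phi)+\theta\,\Ec(\phi)\ge\tfrac\theta2\,\Ec(\phi).
\]
This is \eqref{eq:L1}.\qed

\begin{remark}
Both sides of \eqref{eq:L1} are continuous in $W^{1,p}$. After decreasing $\delta$, the
inequality therefore extends to the $W^{1,p}$-closure of $\Var$. In particular it gives
$L^p$-local minimality with no coercivity assumption, which answers the question in
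\cite[Section 3.2]{CC}.
\end{remark}

\section{The case of cones, and two examples}\label{sec:cones}

For a state $b\in\Rc$ and an open set $O\subset\R^d$, consider the condition
\begin{equation}\label{eq:classical}
\int_OE(b,\nabla\phi)\ge c_0\int_O\Phi(\nabla\phi)\qquad
\text{for all }\phi\in C_c^\infty(\R^d,\R^N).
\end{equation}
By scaling, this is strong quasiconvexity in the interior if $O=\R^d$, the strong form
of the Ball--Marsden condition if $O$ is a half-space, and the condition of \cite{CCK}
if $O$ is a cone.

Following \cite{CCK}, we call a Lipschitz domain \emph{locally diffeomorphic to a cone}
if, near each $x_0\in\partial\Omega$, a $C^1$ diffeomorphism $g$ with $g(x_0)=0$ and
$\nabla g(x_0)=\mathrm{Id}$ maps $\Omega$ locally onto an open cone $\Cc(x_0)$ with
vertex $0$.

\begin{corollary}\label{cor:cone}
Let $\Omega$ be locally diffeomorphic to a cone, let $\mu(x)=x$, and let
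$u_0\in C^1(\overline\Omega,\R^N)$ satisfy \textup{(I)} and \textup{(II)}. Suppose that,
for some $c_0>0$, \eqref{eq:classical} holds with $b=a(x_0)$
\begin{itemize}
\item[(1)] for $O=\R^d$ and all $x_0\in\overline\Omega$;
\item[(2)] for $O=\Cc(x_0)$ and all $x_0\in\overline{\Gamma_N}$.
\end{itemize}
Then $u_0$ is a non-degenerate strong local minimiser.
\end{corollary}

\begin{proof}
Condition (III) holds because $\nabla u_0$ is uniformly continuous. Consider a tangent,
and assume after passing to a subsequence that $x_k\to x_0$. Then $a_\infty=a(x_0)$. For
$\phi\in C_c^\infty(\R^d\setminus\Gamma_\infty,\R^N)$, put
$f=E(a(x_0),\nabla\phi)-c_0\Phi(\nabla\phi)\in C_c(\R^d)$. We must show that
$\int_{\Omega_\infty}f\ge0$.

If $x_0\notin\overline{\Gamma_N}$, then for large $k$ we have
$\supp\phi\cap\partial\Omega_k=\supp\phi\cap\Gamma_k=\emptyset$. So
$\one_{\Omega_k}\phi$ is smooth, and (1) gives $\int_{\Omega_k}f\ge0$. Now let
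$k\to\infty$.

If $x_0\in\overline{\Gamma_N}$, the maps $g_k(y)=r_k^{-1}(g(x_k+r_ky)-g(x_k))$ converge
to the identity in $C^1_{\mathrm{loc}}$. They take $\Omega_k$ locally onto the translate
$\Cc_k=\Cc(x_0)-g(x_k)/r_k$ of the cone. Since \eqref{eq:classical} is invariant under
translations of $O$, (2) gives
\[
0\le\int_{\Cc_k}f\longrightarrow\int_{\Omega_\infty}f .
\]
Thus $\kqc\ge c_0$, and Theorem \ref{thm:suff} applies.
\end{proof}

If $\Gamma_D\ne\emptyset$, Poincar\'e's inequality and Remark \ref{rem:smooth} show that
(II) is equivalent to the second variation condition of \cite{CCK}. So Corollary
\ref{cor:cone} gives \cite[Theorem 4.2]{CCK}, with its cone condition read on
$\overline{\Gamma_N}$, for all $p>1$ and without coercivity. The next result extends the
VMO theorem of \cite{CC} to rough domains. It needs no regularity theory, and it uses
quasiconvexity only on $\Rc$.

\begin{corollary}
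Let $\Gamma_D=\partial\Omega$, and let $\mu$ and $\nabla u_0$ be in VMO. Then $u_0$ is a
non-degenerate strong local minimiser if and only if \textup{(I)} and \textup{(II)} hold
and there is $c_0>0$ such that \eqref{eq:classical} holds for $O=\R^d$ and all
$b\in\Rc$.
\end{corollary}

\begin{proof}
Condition (III) holds, and each $a_\infty$ is a constant in $\Rc$. The first case of the
previous proof shows that \eqref{eq:classical} implies $\kqc\ge c_0$. Conversely, the
tangents at Lebesgue points give \eqref{eq:classical} with $c_0=\kqc$ for a dense set of
$b\in\Rc$. Lemma \ref{lem:G}(b) extends it to all of $\Rc$.
\end{proof}

Both examples use the following construction, with $N=d$, $p=2$ and $u_0=0$. By Korn's
inequality and scaling, there is $K_0$ such that
$\int_O|\nabla\phi|^2\le K_0\int_O|(\nabla\phi)^{\mathrm{sym}}|^2$ for every half-space
$O$ and all $\phi\in C_c^\infty(\R^d,\R^d)$. For $R>2$, set
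\[
W(z)=2K_0|z^{\mathrm{sym}}|^2-|z|^2,\qquad F(z)=W(z)+2\chi(|z|)|z|^2,
\]
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]\cup[R+1,\infty)$, and $\chi=0$
on $[2,R]$. Then $F$ is smooth, $|F_z(z)|\le C(1+|z|)$, and $F(z)\ge|z|^2$ for $|z|\le1$
and for $|z|\ge R+1$. So $F$ meets all the structural hypotheses of \cite{CCK}, including
coercivity. If $\Gamma_D\ne\emptyset$, then (I) and (II) hold. Since $E(0,\cdot)=F\ge W$,
\eqref{eq:classical} holds with $c_0=1$ on $\R^d$ and on every half-space.

Suppose now that for some tangent and some
$\phi\in C_c^\infty(\R^d\setminus\Gamma_\infty,\R^d)$ we have
\begin{equation}\label{eq:bad}
\int_{\Omega_\infty}W(\nabla\phi)<0 .
\end{equation}
Choose $t$ large and then $R\ge t\sup|\nabla\phi|$. This gives
\[
\int_{\Omega_\infty}F(t\nabla\phi)\le t^2\int_{\Omega_\infty}W(\nabla\phi)+8|\supp\phi|<0 .
\]
Thus $\kqc<0$, and by Theorem \ref{thm:nec}(2), $u_0=0$ is not a strong local minimiser.
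We obtain \eqref{eq:bad} from the classical bending fields of a thin beam.

\begin{example}[Fixed centres do not suffice]\label{ex:wave}
Let $\Omega\subset\R^2$ coincide near $0$ with $\{x_2<-Ax_1^2\sin(1/x_1)\}$ and have $C^1$
boundary elsewhere. Let $\Gamma_D$ be a closed arc away from $0$. Domains of this kind
appear in \cite[Remark 2.8]{CCK} as lying outside the scope of that paper. The domain is
Lipschitz, and its blow-up at every fixed boundary point is a half-plane. Hence all the
classical conditions hold.

Now take $t_k=1/(2\pi k)$, $x_k=(t_k,0)$ and $r_k=t_k^2$. These give the tangent
$\Omega_\infty=\{y_2<A\sin y_1\}$, $\Gamma_\infty=\emptyset$. Fix
$0\ne\zeta\in C_c^\infty(0,1)$, and let
\[
\phi(y)=\big(A\zeta(y_2/A),\,-y_1\zeta'(y_2/A)\big)
\]
for $0\le y_1\le\pi$, cut off so as to vanish unless $-\pi<y_1<2\pi$. In $\Omega_\infty$,
the map $\phi$ is non-zero only in the crest over $(0,\pi)$. There the only non-zero entry
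of $(\nabla\phi)^{\mathrm{sym}}$ is $-y_1\zeta''(y_2/A)/A$. Hence
\[
\int_{\Omega_\infty}|(\nabla\phi)^{\mathrm{sym}}|^2\le C/A,\qquad
\int_{\Omega_\infty}|\nabla\phi|^2\ge cA,
\]
and \eqref{eq:bad} holds for large $A$.
\end{example}

\begin{example}[Junction points need their own condition]\label{ex:junction}
Let $\Omega\subset\R^3$ coincide near $0$ with the cone
$\Cc=\{|(x_1,x_2)|<\alpha x_3\}$, $0<\alpha<1$, and have $C^1$ boundary elsewhere. Fix
$0\ne\zeta\in C_c^\infty(1,2)$, and let
\[
\phi(x)=\big(\zeta(x_3),\,0,\,-x_1\zeta'(x_3)\big),
\]
cut off outside $\Cc$. Then $\int_\Cc|(\nabla\phi)^{\mathrm{sym}}|^2\le C\alpha^4$ and
$\int_\Cc|\nabla\phi|^2\ge c\alpha^2$, so $\int_\Cc W(\nabla\phi)<0$ for small $\alpha$.

A line in $\R^3$ has zero $W^{1,2}$-capacity. We can therefore modify $\phi$, keeping this
inequality, so that it vanishes near one generator of $\partial\Cc$. Its support then
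misses a thin closed sector $\Sigma\subset\partial\Cc$ around that generator. Let
$\Gamma_D=\Sigma\cap\overline{B(0,r)}$ with $r$ small. The tangent at $0$ has
$\Omega_\infty=\Cc$ and $\Gamma_\infty=\Sigma$, so \eqref{eq:bad} holds. However, every
point of $\Gamma_N$ is a $C^1$ point, and the half-space condition holds there.

The statement of \cite[Theorem 4.2]{CCK} lists the cone condition only on $\Gamma_N$, and
this example shows that it is also needed at points of
$\overline{\Gamma_N}\cap\Gamma_D$. The proof there uses it on every small ball that meets
$\Gamma_N$, so this is presumably the intended reading. Theorem \ref{thm:suff} gives the
exact requirement at such points: \eqref{eq:qc} is tested only with maps that vanish near
$\Gamma_\infty$.
\end{example}

\section{Appendix: Proofs of the technical lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:G}]
As in \cite{GM,CCK}, we treat small and large $z$ separately. By [H0], the compactness of
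$\Rc$ and Taylor's theorem, for every $\eps'>0$ there is $\tau\in(0,1]$ such that
\[
\big|G(b,h,z)-P(b,h,z)-\tfrac12F_{zz}(b)z\cdot z\big|\le\eps'(|h|^2+|z|^2)
\qquad\text{for }|h|,|z|\le\tau .
\]
Since $F_{zz}$ is uniformly continuous on $\Rc$, this gives (d), and also (b) and (c) for
$|z|\le\tau$.

For $|z|>\tau$ we have $1+|z|^p\le C_\tau\Phi(z)$. By [H1] and the boundedness and uniform
continuity on $\Rc$ of $F$ and its derivatives, the left-hand sides of (b) and (c) are at
most $\omega(\delta)(1+|z|^p)$, where $\omega(\delta)\to0$ as $\delta\to0$. So (b) and (c)
hold for small $\delta$. The same splitting, with the value $\tau_0$ belonging to
$\eps'=1$, gives $|E|\le C\Phi$.

To prove (a), let $\eta\in(0,1)$. If $|z'|\ge\eta|z|$, both values of $E$ are bounded by
$C_\eta\Phi(z')$. Suppose that $|z'|<\eta|z|$. If $|z|\le\tau_0/2$, the local bound on
$F_{zz}$ shows that the difference is at most $C|z||z'|\le C\eta\Phi(z)$. If
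$|z|>\tau_0/2$, write $b=(\xi,y,A)$ and note that $|z'|\le C\eta(1+|A+z|)$. By [H1], the
difference is at most $\omega(\eta)(1+|z|^p)\le C\omega(\eta)\Phi(z)$, where again
$\omega(\eta)\to0$ as $\eta\to0$. Now choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Fix $1<q<p_-$. Put $f=\one_\Omega|\nabla\phi|$ and $g=(\mathcal M(f^q))^{1/q}$, where
$\mathcal M$ is the Hardy--Littlewood maximal operator on $\R^d$. Let
$U_\lambda=\Omega\cap\{g>\lambda\}$. These sets are empty for
$\lambda\ge\|\nabla\phi\|_\infty$. The weak type inequality gives
$|U_\lambda|\le C\lambda^{-q}\int_{\{f>\lambda/2\}}f^q$. Since $q<p_-$,
\[
\int_0^\infty\Phi(\lambda)|U_\lambda|\,\frac{d\lambda}{\lambda}
\le C\int_\Omega f^q\int_0^{2f}\frac{\Phi(\lambda)}{\lambda^{q+1}}\,d\lambda\,dx
\le C\int_\Omega\Phi(f),
\]
which is (c).

Let $x\in\overline\Omega$, $0<r\le3\diam\Omega$ and $r_k=2^{-k}r$. Telescoping, with [D1],
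[D2] and H\"older's inequality, yields
\begin{equation}\label{eq:tele}
|\phi(x)-(\phi)_{x,r}|\le C\sum_{k\ge0}r_k\Big(r_k^{-d}\int_{B(x,\Lambda r_k)}f^q\Big)^{1/q}
\le Crg(x).
\end{equation}
Likewise, if $x,y\in\overline\Omega$ and $|x-y|\le2r\le2\diam\Omega$, then
\begin{equation}\label{eq:means}
|(\phi)_{y,r}-(\phi)_{x,3r}|\le Crg(x).
\end{equation}
Taking $r=|x-y|$, we deduce that
\begin{equation}\label{eq:haj}
|\phi(x)-\phi(y)|\le C|x-y|\,(g(x)+g(y))\qquad\text{for }x,y\in\Omega .
\end{equation}
Taking $r=\|\phi\|_1^{1/(d+1)}\diam\Omega$ in \eqref{eq:tele}, and using
$|(\phi)_{x,r}|\le Cr^{-d}\|\phi\|_1$, we get
\begin{equation}\label{eq:sup}
|\phi(x)|\le C(1+g(x))\|\phi\|_1^{1/(d+1)}\qquad\text{for }x\in\Omega .
\end{equation}

If $\Gamma_D\ne\emptyset$, we also need the pointwise Hardy inequality
\begin{equation}\label{eq:hardy}
|\phi(x)|\le C\dist(x,\Gamma_D)\,g(x)\qquad\text{for }x\in\Omega .
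\end{equation}
Let $r=\dist(x,\Gamma_D)=|x-\bar x|$ with $\bar x\in\Gamma_D$, and let
$t=|(\phi)_{x,3r}|$. By \eqref{eq:tele}, it suffices to show that $t\le Crg(x)$. By
\eqref{eq:means}, either this holds already, or $|(\phi)_{y,r}|\ge t/2$ for every
$y\in\Gamma_D\cap B(\bar x,r)$. In the second case, apply the first inequality of
\eqref{eq:tele} at such a point $y$, where $\phi(y)=0$. Comparing with the convergent
series $\sum_k2^{-k(1-1/q)}$, we find $k=k(y)$ such that
\[
t^q\,r_k^{d-1}\le Cr^{q-1}\int_{B(y,\Lambda r_k)}f^q .
\]
Choose disjoint balls among the $B(y,\Lambda r_{k(y)})$ whose fivefold dilates cover
$\Gamma_D\cap B(\bar x,r)$. Summing over them and using [D3], we obtain
\[
t^qr^{d-1}\le Cr^{q-1}\int_{B(x,(2+\Lambda)r)}f^q\le Cr^{q-1+d}g(x)^q .
\]
This proves \eqref{eq:hardy}.

By \eqref{eq:haj} and \eqref{eq:hardy}, $\phi$ is $C\lambda$-Lipschitz on
$(\Omega\setminus U_\lambda)\cup\Gamma_D$. By \eqref{eq:sup}, it is bounded there by the
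right-hand side of (b). Extend this restriction to a $C\lambda$-Lipschitz map on $\R^d$,
taking the zero map if the set is empty. Composing with the projection onto the ball whose
radius is that bound gives $\phi^\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of
variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{Ball} J.~M.~Ball, The calculus of variations and materials science,
\emph{Quart. Appl. Math.} 56 (1998), 719--740.

\bibitem{BM} J.~M.~Ball and J.~E.~Marsden, Quasiconvexity at the boundary, positivity of
the second variation and elastic stability, \emph{Arch. Rational Mech. Anal.} 86 (1984),
251--277.

\bibitem{BS} J.~Bj\"orn and N.~Shanmugalingam, Poincar\'e inequalities, uniform domains and
extension properties for Newton--Sobolev functions in metric spaces, \emph{J. Math. Anal.
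Appl.} 332 (2007), 190--208.

\bibitem{CC} J.~Campos Cordero, Boundary regularity and sufficient conditions for strong
local minimizers, \emph{J. Funct. Anal.} 272 (2017), 4513--4587; arXiv:1605.01614.

\bibitem{CCK} J.~Campos Cordero and K.~Koumatos, Necessary and sufficient conditions for
the strong local minimality of $C^1$ extremals on a class of non-smooth domains,
\emph{ESAIM Control Optim. Calc. Var.} 26 (2020), article 49. Statements and numbering are
quoted from arXiv:1603.07626.

\bibitem{DMS} L.~Diening, J.~M\'alek and M.~Steinhauer, On Lipschitz truncations of Sobolev
functions (with variable exponent) and their selected applications, \emph{ESAIM Control
Optim. Calc. Var.} 14 (2008), 211--232.

\bibitem{GM} Y.~Grabovsky and T.~Mengesha, Sufficient conditions for strong local minima:
the case of $C^1$ extremals, \emph{Trans. Amer. Math. Soc.} 361 (2009), 1495--1541.

\bibitem{H1} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential
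Anal.} 5 (1996), 403--415.

\bibitem{H2} P.~Haj\l asz, Pointwise Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 127
(1999), 417--423.

\bibitem{KV} K.~Koumatos and A.~Vikelis, $\mathcal A$-quasiconvexity, G\aa rding
inequalities and applications in PDE constrained problems in dynamics and statics,
\emph{SIAM J. Math. Anal.} 53 (2021), 4178--4211; arXiv:2005.12803.

\bibitem{KT} J.~Kristensen and A.~Taheri, Partial regularity of strong local minimizers in
the multi-dimensional calculus of variations, \emph{Arch. Ration. Mech. Anal.} 170 (2003),
63--89.

\bibitem{Mey} N.~G.~Meyers, Quasi-convexity and lower semi-continuity of multiple
variational integrals of any order, \emph{Trans. Amer. Math. Soc.} 119 (1965), 125--149.

\bibitem{RRS} V.~Rabinovich, S.~Roch and B.~Silbermann, \emph{Limit Operators and Their
Applications in Operator Theory}, Birkh\"auser, Basel, 2004.

\bibitem{Zh} K.~Zhang, Remarks on quasiconvexity and stability of equilibria for
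variational integrals, \emph{Proc. Amer. Math. Soc.} 114 (1992), 927--930.

\end{thebibliography}

\end{document}
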